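\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\T}{\theta}
\newcommand{\vf}{\varphi}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Non-ergodicity of strongly coupled thermostats]
{Non-ergodicity of the signum and logistic thermostats\\ for arbitrarily strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

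\begin{abstract}
We study one-dimensional oscillators coupled to a reversible deterministic thermostat whose friction coefficient saturates at $\pm a$. This class contains Sprott's signum thermostat, which is a Filippov system, and the logistic thermostat. Numerical experiments have indicated that the dynamics is ergodic as soon as the coupling $a$ exceeds a threshold. It is shown that, under an explicit condition on the potential, no such threshold exists, whatever the friction profile. For every $\lambda>1$ and every large $\alpha$, the range $\alpha<a<\lambda\alpha$ contains an interval of couplings for which the system has a bounded open invariant set. The Gibbs measure of this set is exponentially small in $a^2$. The proof combines a singular perturbation analysis of a displacement function with degree theory and the twist theorem. The condition on the potential is verified for the harmonic, quartic, double-well, and pendulum oscillators.
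\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Deterministic thermostats have been a basic tool of molecular dynamics for four decades. They originate in the work of Nos\'e \cite{Nose} in 1984 and Hoover \cite{Hoover} in 1985, who added one feedback variable to Newton's equations in such a way that the Gibbs distribution is preserved. Time averages reproduce all the Gibbs averages of the extended system only if that system is ergodic, and simulations soon showed that this fails for the harmonic oscillator \cite{PHV}.

In 2007, Legoll, Luskin, and Moeckel \cite{LLM1} proved that the Nos\'e--Hoover oscillator has invariant tori when the thermostat is weakly coupled (see also \cite{LLM2}). Butler \cite{Butler} later extended this result to a large class of potentials and of thermostats with one variable, again for weak coupling.

Meanwhile, much numerical work has gone into the search for an ergodic thermostat with one variable, which was the subject of the 2016 Snook Prize problem \cite{HH16}. Tapias, Bravetti, and Sanders \cite{TBS} proposed the {\it logistic thermostat}, and found no trace of regular motion once the coupling was strong enough. Sprott \cite{Sprott} then introduced its discontinuous limit, the {\it signum thermostat}. For the harmonic oscillator it reads
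\begin{equation}\label{sprott}
q'=p,\qquad p'=-q-a\,\sgn(z)\,p,\qquad z'=p^2-1 .
\end{equation}
His simulations indicated that \eqref{sprott} is ergodic for every $a$ above a threshold, which is quoted as the golden ratio in \cite{HH19} and as $1.7$ in \cite{HH20}. The lack of a proof is pointed out in \cite{HH20}, and we are not aware of any rigorous result on the ergodicity of either thermostat at strong coupling.

Here we prove that there is no such threshold. We deal with the whole class of {\it saturating thermostats}
\begin{equation}\label{main}
q'=p,\qquad p'=-V'(q)-a\,\vf(az)\,p,\qquad z'=p^2-1,
\end{equation}
where $\vf$ is odd and tends to $1$ at $+\infty$. The signum thermostat is given by $\vf=\sgn$, and the logistic thermostat with mass $1/a$ by $\vf(Z)=\tanh(Z/2)$. We show that ergodicity fails on a sequence of intervals of couplings that goes to infinity with relative gaps tending to zero.

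The mechanism can be seen in example \eqref{sprott}. Let $a$ be large and launch the particle from $q=z=0$ with momentum $-\si a$. Friction stops it near $q=-\si$, while $z$ rises to about $a\si^2/2$. As $z$ runs back to zero, the particle creeps towards the origin and gets to $q\approx-\si e^{-\si^2/2}$. It then traverses the well, and $z$ changes sign a number of times of order $a$. The function $\si e^{-\si^2/2}$ has a maximum at $\si=1$. Because of this fold, new periodic solutions appear again and again as $a$ grows, and we show that they cannot appear without creating open invariant sets.

Our main tool is a displacement function, which compares the forward and backward solutions through a point of high energy. Its limit as $a\to\infty$ is a singular perturbation problem, which we solve explicitly. That folds produce elliptic islands in conservative systems is a well-known principle, see Newhouse \cite{Newhouse} and Duarte \cite{Duarte}, and stable orbits inside chaotic zones of slow--fast systems were found by Neishtadt, Sidorenko, and Treschev \cite{NST}. Such arguments usually require estimates on several derivatives of a return map. We use analyticity instead, together with an orbit continuation argument in the spirit of Yorke and Alligood \cite{YA}. As a result, uniform convergence of the displacement function is enough, and smooth and discontinuous thermostats are treated at the same time.

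Our result is asymptotic. It does not decide ergodicity at a prescribed coupling, such as the value $a=2$ used in \cite{HH20}, and it does not exclude ergodicity for other large couplings. The invariant sets we find have exponentially small measure, so they are consistent with what is seen in simulations.

The remaining sections are arranged in the following way. Section \ref{prel} contains the hypotheses and the study of the fast oscillations. Theorem \ref{ta}, on non-ergodicity, and Theorem \ref{tb}, the bifurcation criterion behind it, are stated in Section \ref{MR}. In Section \ref{exam}, we apply Theorem \ref{ta} to the signum and logistic thermostats. Both theorems are proved in Section \ref{proof}, and some open questions are collected in Section \ref{conc}.

\section{Basic concepts and preliminary results}\label{prel}

This section fixes the setting and introduces the functions that describe the limit $a\to\infty$.

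\subsection{Saturating thermostats}
Throughout the paper, $V:\R\to\R$ is real analytic and the friction profile satisfies the following hypothesis.
\begin{itemize}
\item[$(h_1)$] The function $\vf$ is odd. On $(0,\infty)$ it is positive and coincides with a function that is analytic in a neighborhood of $[0,\infty)$. Moreover, $\vf(Z)\to1$ as $Z\to+\infty$.
\end{itemize}
Put $\e=1/a$ and $Z=az$, and multiply the time by $a$. Then \eqref{main} becomes
\begin{equation}\label{sys}
\dot q=\e p,\qquad \dot p=-\e V'(q)-\vf(Z)p,\qquad \dot Z=p^2-1 .
\end{equation}
This is a piecewise analytic system in the sense of Filippov \cite{Filippov}, with switching plane $\Sigma=\{Z=0\}$. The normal component $p^2-1$ is the same on both sides of $\Sigma$. A {\it crossing solution} is one that meets $\Sigma$ only at points with $p^2\neq1$. Such a solution is unique in both time directions, and the transition from one crossing to the next is analytic in the initial point and in $\e$.

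Define
\[
f(Z)=\int_0^Z\vf(s)\,ds,\qquad H=\frac{p^2}{2}+V(q)+f(Z).
\]
Then $\dot H=-\vf(Z)$, which is also the divergence of \eqref{sys}. Hence the flow preserves the measure $\mu$, and the transitions between crossings preserve the area form $\omega$, given by
\[
d\mu=e^{-H}dq\,dp\,dZ,\qquad \omega=(p^2-1)e^{-H}dq\wedge dp .
\]
Up to normalization, the $(q,p)$-marginal of $\mu$ is the Gibbs distribution at temperature $1$.

An {\it island} is a nonempty bounded open set which is a union of crossing solutions defined for all times. No solution enters or leaves an island, and both the island and its complement have positive measure. Thus a system with an island is not ergodic. The same is true if $V$ is periodic and $q$ is regarded as an angle.

System \eqref{sys} is reversible with respect to $(q,p,Z)\mapsto(q,-p,-Z)$. We use this symmetry combined with a reflection of the $q$-axis, in the following form.
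\begin{itemize}
\item[$(R)$] If $(q,p,Z)(t)$ solves \eqref{sys}, then $(-q,p,-Z)(-t)$ solves \eqref{sys} with the potential $V(-q)$.
\end{itemize}

\subsection{The potential well}
Assume that $V$ has a strict local minimum at $q_m$, and normalize $V(q_m)=0$. Let $(b_-,b_+)$ be the largest interval around $q_m$ containing no other critical point of $V$, and let $\psi_\tau$ be the flow of $dq/d\tau=-V'(q)$. On the set
\[
\CD=\{(x,\si):\ b_-<x-\si<q_m<x+\si<b_+\}
\]
define
\[
h_\pm(x,\si)=V\big(\psi_{\si^2/2}(x\pm\si)\big).
\]
Notice that $\partial_xh_-<0<\partial_xh_+$. So, for each $\si$, the equation $h_+=h_-$ has at most one solution $x=x(\si)$. The set $\CS$ of those $\si$ for which it has one is open, and the functions $x(\si)$ and
\[
E(\si)=h_+(x(\si),\si)=h_-(x(\si),\si)
\]
are analytic on $\CS$. Our hypothesis on the potential is the presence of a fold.
\begin{itemize}
\item[$(h_2)$] The function $E$ has a strict local maximum at some $\si_*\in\CS$.
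\end{itemize}
Let $\overline h\in(0,\infty]$ be the smaller of the limits of $V$ at $b_-$ and $b_+$. For $0<h<\overline h$, we denote by $c_-(h)<q_m<c_+(h)$ the two solutions of $V(q)=h$ in $(b_-,b_+)$.

\subsection{Preliminary results}
Let $\Sigma_0=\{Z=0,\ 0<p<1\}$. A {\it turn} is an arc of solution in $\{p>0\}$ that goes from $\Sigma_0$ to $\Sigma_0$ and meets $\Sigma$ exactly once in between, at a point with $p>1$. For $p>0$, put
\[
j=p\,e^{-p^2/2-f(Z)}\in(0,j_*],\qquad j_*=e^{-1/2},\qquad P=j\,e^{-V(q)}=p\,e^{-H}.
\]
The function $P$ is the momentum in the Hamiltonian description of the thermostat (cf.\ \cite{DM,Nose}). Direct differentiation gives
\begin{equation}\label{jP}
\frac{dj}{dt}=-\e V'(q)\,j\Big(\frac1p-p\Big),\qquad \frac{dP}{dt}=-\e V'(q)\,e^{-H}.
\end{equation}

\begin{lemma}\label{turn}
For each compact interval $\CN$ there are $j_1,C>0$ with the following property. Let $\e\ge0$, $0<j_0\le j_1$, and $\Lambda=1+|\ln j_0|$. As long as a solution starting on $\Sigma_0$ satisfies $q\in\CN$ and $j_0\le j\le j_1$, it has $p^2\le C\Lambda$ and it performs successive turns, each of duration at most $C\Lambda$.
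\end{lemma}

\begin{proof}
Since $p^2/4\le p^2/2-\ln p$, the inequality $j\ge j_0$ gives $p^2\le C\Lambda$ and $|H|\le C\Lambda$. Choose $j_1$ so small that $j\le j_1$ and $|Z|\le1$ imply $|p^2-1|\ge1/2$. Then the solution traverses the strip $|Z|\le1$ monotonically in $Z$ and in bounded time, downwards if $p<1$ and upwards if $p>1$. On each of the two components of $|Z|\ge1$, the derivative $\dot H=-\vf(Z)$ has constant sign and is bounded away from zero. Hence each stay there lasts at most $C\Lambda$, and the lemma follows.
\end{proof}

For $\e=0$, both $q$ and $j$ are constant. Each level $j\in(0,j_*)$ is a periodic orbit of the $(p,Z)$-plane, which runs counterclockwise around $(1,0)$ and crosses $Z=0$ at two points $p_-<1<p_+$. Integrating over one period, we define the analytic functions
\[
v(j)=\oint p\,dt,\qquad A(j)=j\oint\Big(\frac1p-p\Big)dt .
\]

\begin{lemma}\label{action}
The identity $A'=-v$ holds, and $A$ extends to a decreasing homeomorphism $[0,j_*]\to[0,A_0]$ with $A_0<\infty$. Moreover, $1/v$ is bounded near $j=0$.
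\end{lemma}

\begin{proof}
Let $D_j$ be the region enclosed by the orbit. By Green's formula,
\[
B(j):=\frac{A(j)}{j}=-\oint\frac{dZ}{p}=\iint_{D_j}\frac{dp\,dZ}{p^2}.
\]
In the coordinates $(\ln p,Z)$ the system is Hamiltonian, with Hamiltonian $-\ln j$. The coarea formula then gives $-jB'(j)=\oint dt/p=B+v$, that is, $A'=-v$. Clearly $A(j)\to0$ as $j\to j_*$. Lemma \ref{turn} gives $v\le C(1+|\ln j|)^{3/2}$ near $0$, so $A_0=\int_0^{j_*}v\,dj$ is finite. Finally, $2(p_+-p_-)=\oint|\dot p|\,dt\le v\sup|\vf|$, which proves the last assertion.
\end{proof}

By \eqref{jP}, in the coordinates $(q,j)$ of $\Sigma_0$ one turn is the map
\begin{equation}\label{euler}
(q,j)\longmapsto\big(q+\e\,v(j),\ j-\e\,V'(q)A(j)\big)+\CO(\e^2),
\end{equation}
uniformly on compact subsets of $\R\times(0,j_*)$. Up to the error term, this is an Euler step for the {\it averaged system}
\begin{equation}\label{aver}
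\frac{dq}{d\T}=v(j),\qquad\frac{dj}{d\T}=-V'(q)A(j).
\end{equation}
By Lemma \ref{action}, system \eqref{aver} has the first integral
\[
h=V(q)+\ln\frac{A_0}{A(j)},
\]
and $(q,h)$ are analytic coordinates on $\Sigma_0$. For $u>0$, put $g(u)=1/v(j)$, where $A(j)=A_0e^{-u}$. This function is positive, analytic, and bounded near $0$. On a level of $h$ we have $d\T=g(h-V(q))\,dq$. Thus, for $0<h<\overline h$, the time that \eqref{aver} needs to traverse the well is
\[
N(h)=\int_{c_-(h)}^{c_+(h)}g\big(h-V(q)\big)\,dq .
\]
For $0<\T<N(h)$, we define the continuous functions $Q_\pm(\T,h)$ by
\[
\int_{c_-(h)}^{Q_-}g\big(h-V(q)\big)\,dq=\T=\int_{Q_+}^{c_+(h)}g\big(h-V(q)\big)\,dq .
\]
They satisfy
\begin{equation}\label{signQ}
\sgn\big(Q_-(\T,h)-Q_+(\T,h)\big)=\sgn\big(2\T-N(h)\big).
\end{equation}

\begin{lemma}\label{N}
The function $N$ is analytic and non-constant on $(0,\overline h)$.
\end{lemma}

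\begin{proof}
Near a given value of $h$, fix $u_0\in(0,h)$ and write
\[
N(h)=\int_{c_-(h-u_0)}^{c_+(h-u_0)}g\big(h-V(q)\big)\,dq+\sum_\pm\int_0^{u_0}\frac{g(u)\,du}{|V'(c_\pm(h-u))|}.
\]
In the first integral, the argument of $g$ is at least $u_0$. In the other two, $g$ is bounded and the denominator is a nonvanishing analytic function of $h-u$. So $N$ is analytic. It is positive and tends to $0$ as $h\to0$, hence it is not constant.
\end{proof}

\section{Statement of the main results}\label{MR}

\subsection{Islands at strong coupling}
The first result says that no saturating thermostat is ergodic for all large couplings.

\begin{mtheorem}\label{ta}
Assume $(h_1)$ and $(h_2)$, and let $\lambda>1$ and $0<\gamma<\si_*^2/2$. For every sufficiently large $\alpha$, the interval $(\alpha,\lambda\alpha)$ contains a nonempty open interval of couplings $a$ for which system \eqref{main} has an island $\CU_a$ and, consequently, is not ergodic. Every solution in $\CU_a$ reaches a kinetic energy greater than $\gamma a^2$, and $0<\mu(\CU_a)\le e^{-\gamma a^2}$.
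\end{mtheorem}

\subsection{A criterion for invariant open sets}
The second result is about families of area-preserving maps. Apart from analyticity and preservation of area, its hypotheses are topological. In particular, no twist condition and no nondegeneracy of the bifurcation have to be checked.

Let $K\subset\R^2$ be a compact rectangle and $\CJ$ a compact interval. Let $L_a^\pm:K\to\R^2$, $a\in\CJ$, be embeddings which are analytic in $(a,X)$ in a neighborhood of $\CJ\times K$. The map
\[
T_a=(L_a^-)^{-1}\circ L_a^+
\]
is defined on the open set of those $X\in\inte K$ for which $L_a^+(X)\in L_a^-(\inte K)$. Its fixed points are the zeros in $\inte K$ of the {\it displacement function}
\[
\Delta_a=L_a^+-L_a^-:K\to\R^2.
\]
A {\it cycle} is a sequence $X_0,X_1,\dots,X_n=X_0$ in $K$, with $n\ge1$, such that $L_a^+(X_i)=L_a^-(X_{i+1})$ for $0\le i<n$.

\begin{mtheorem}\label{tb}
Suppose that each $T_a$ preserves an analytic area form on $K$, and that:
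\begin{itemize}
\item[{\bf(a)}] for every $a\in\CJ$, no cycle meets $\partial K$;
\item[{\bf(b)}] for some $a\in\CJ$, the function $\Delta_a$ has no zeros;
\item[{\bf(c)}] for every $a$ in some open subinterval of $\CJ$, there are two rectangles in $K$ on which the Brouwer degree of $\Delta_a$ at $0$ is defined and equals $1$ and $-1$, respectively.
\end{itemize}
Then, for every $a$ in a nonempty open subinterval of $\CJ$, there is a nonempty open set $U\subset K$ with $T_a(U)=U$.
\end{mtheorem}

\section{The signum and logistic models}\label{exam}

The profiles $\sgn Z$ and $\tanh(Z/2)$ satisfy $(h_1)$, so only $(h_2)$ has to be verified. For the harmonic potential $V=q^2/2$ we have $x(\si)=0$ and $E(\si)=\si^2e^{-\si^2}/2$, so that $\si_*=1$. The next result includes all the potentials tested in \cite{TBS}.

\begin{proposition}\label{pot}
Hypothesis $(h_2)$ holds in each of the following cases:
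\begin{itemize}
\item[$(i)$] $V$ has only one critical point and $\liminf_{|q|\to\infty}qV'(q)>1$;
\item[$(ii)$] $V(q)=(q^2-1)^2/4$;
\item[$(iii)$] $V(q)=1-\cos q$.
\end{itemize}
\end{proposition}

\begin{proof}
In the first two cases we show that $\CS=(0,\infty)$ and that $E(\si)\to0$ as $\si\to\infty$. This is enough, because $E$ is positive, analytic, and tends to $0$ as $\si\to0$.

In case $(i)$, the difference $h_+-h_-$ is negative when $x+\si$ is close to $q_m$ and positive when $x-\si$ is close to $q_m$. So $\CS=(0,\infty)$. Suppose that $E(\si)\ge h_0>0$ along a sequence $\si\to\infty$. There is $\kappa>1$ such that the backward flow $\psi_{-\tau}$ satisfies $d(q^2)/d\tau\ge2\kappa$ for large $|q|$. Comparing with the backward orbits of $c_\pm(h_0)$, we get $(x(\si)\pm\si)^2\ge\kappa\si^2-C$. Hence $2\si\ge2\sqrt{\kappa\si^2-C}$, which is false for large $\si$.

In case $(ii)$, take $q_m=1$, so that $(b_-,b_+)=(0,\infty)$ and
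\[
\psi_\tau(q)^{-2}=1-(1-q^{-2})e^{-2\tau}.
\]
For $\si\le1/2$, the argument of case $(i)$ gives $\si\in\CS$. For $\si>1/2$, we must check that $h_+<h_-$ as $x$ decreases to $\si$. In this limit $h_-\to1/4$, so we need $\psi_{\si^2/2}(2\si)<\sqrt2$. With $u=\si^2$, this reads $2-1/(2u)<e^u$, which follows from $e^u\ge1+u$ and $u+1/(2u)>1$. Finally, $1<\psi_{\si^2/2}(x+\si)<(1-e^{-\si^2})^{-1/2}$, so $E(\si)\to0$ as $\si\to\infty$.

In case $(iii)$, take $q_m=0$. Then $x(\si)=0$ for $0<\si<\pi$, and $c(\si)=\psi_{\si^2/2}(\si)$ satisfies $\int_c^\si dq/\sin q=\si^2/2$. Therefore $c'=(1/\sin\si-\si)\sin c$. This changes from positive to negative at the root of $\si\sin\si=1$ in $(0,\pi/2)$.
\end{proof}

Theorem \ref{ta} and Proposition \ref{pot} answer the question raised in the introduction.

\begin{corollary}
Let $V$ be one of the potentials $q^2/2$, $q^4/4$, $q^4/4-q^2/2$, and $1-\cos q$. Then the signum thermostat is non-ergodic for an unbounded open set of couplings, and the logistic thermostat is non-ergodic for an open set of masses accumulating at $0$. In particular, there is no $a_0$ such that \eqref{sprott} is ergodic for all, or for almost all, $a>a_0$.
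\end{corollary}

\section{Proofs of Theorems \ref{ta} and \ref{tb}}\label{proof}

We identify $X=(x,\si)\in\CD$ with the point $(x,-\si/\e,0)$ of $\Sigma$. The solution of \eqref{sys} through $X$ makes a long excursion in $Z>0$ and then a large number of turns. The next two lemmas describe these stages.

\begin{lemma}\label{flight}
Let $X=(x,\si)$ range over a compact subset of $\CD$. There is $\kappa>0$ such that, for small $\e>0$, the solution through $X$ first returns to $\Sigma$ after a time $\CO(\e^{-2})$, at a point $(q_0,p_0,0)\in\Sigma_0$ with $p_0\ge\kappa\e$. Moreover, uniformly in $X$,
\[
q_0\to\psi_{\si^2/2}(x-\si)\quad\text{and}\quad p_0\to0\quad\text{as }\e\to0 .
\]
\end{lemma}

\begin{proof}
Fix a small $\delta\in(0,1/2)$ and $M>0$ such that $|\vf-1|\le\delta$ on $[M,\infty)$. In this proof $o(1)$ refers to $\e\to0$ with $\delta$ fixed, while $C$ and the constants in $\CO(\delta)$ do not depend on $\delta$. Put
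\[
y=\e p,\qquad w=q+y,\qquad r=\e^2Z+y^2/2 .
\]
Then $\dot y=-\e^2V'(q)-\vf y$ and
\begin{equation}\label{wr}
\dot w=-\e^2V'(q)+(1-\vf)y,\qquad \dot r=-\e^2+(1-\vf)y^2-\e^2V'(q)y .
\end{equation}

Initially $\dot Z$ is of order $\e^{-2}$, while $\dot q$ and $\dot y$ are bounded. So $Z$ reaches $M$ at a time $t_0=o(1)$, with $(q,y)=(x,-\si)+o(1)$. Let $b=|x-\si|+|q_m|+\si+1$, and let $t_1$ be the first time after $t_0$ at which $Z=M$, or $|q|=b$, or $t=\si^2/\e^2$. On $[t_0,t_1]$ we have $\vf\ge1/2$, and therefore
\begin{equation}\label{y}
|y(t)|\le(\si+o(1))e^{-(t-t_0)/2}+C\e^2,\qquad\int_{t_0}^{t_1}|y|\,dt\le C .
\end{equation}
Since $|V'(q)-V'(w)|\le C|y|$, equations \eqref{wr} and Gronwall's inequality give, on $[t_0,t_1]$,
\begin{equation}\label{wr2}
\begin{aligned}
w(t)&=\psi_{\e^2t}(x-\si)+\CO(\delta)+o(1),\\
r(t)&=\si^2/2-\e^2t+\CO(\delta)+o(1).
\end{aligned}
\end{equation}
For small $\delta$ and $\e$, the first formula and \eqref{y} exclude $|q(t_1)|=b$. The second formula excludes $t_1=\si^2/\e^2$, because $r\ge0$. Thus $Z(t_1)=M$ and $\dot Z(t_1)\le0$. It follows that $|p(t_1)|\le1$ and $r(t_1)=o(1)$, so that
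\begin{equation}\label{t1}
\e^2t_1=\si^2/2+\CO(\delta)+o(1),\qquad q(t_1)=\psi_{\si^2/2}(x-\si)+\CO(\delta)+o(1).
\end{equation}

On $[t_1/2,t_1]$, estimate \eqref{y} gives $|p|\le C\e$. By \eqref{wr2}, $q$ stays there in a compact subset of $(b_-,q_m)$ which does not depend on $\delta$. Near this subset $-V'\ge\kappa_1>0$. As $1/2\le\vf\le3/2$, variation of constants in the equation for $p$ yields $p(t_1)\ge\kappa_1\e/2$.

After $t_1$, and while $Z\ge0$, the quantity $|p|$ grows at a rate at most $C\e$. Hence $Z$ reaches $0$ within a time $2M$, during which $p=o(1)$ and $q$ changes by $o(1)$. In the meantime $\dot p\ge\kappa_1\e-p\sup|\vf|$, so $p\ge\kappa\e$ with $\kappa=\kappa_1/(2\sup|\vf|)$. Since $\delta$ is arbitrary, the lemma follows from \eqref{t1}.
\end{proof}

The turns begin at $j\approx0$, where \eqref{euler} is no longer valid. The next lemma shows that this initial layer does not affect the limit.

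\begin{lemma}\label{many}
Let $0<\hat h<\overline h$, $0<\T<N(\hat h)$, and $\kappa>0$. Consider a sequence $\e\to0$, together with integers $k$ and points $(q_0,p_0,0)\in\Sigma_0$ such that
\[
k\e\to\T,\qquad q_0\to c_-(\hat h),\qquad p_0\to0,\qquad p_0\ge\kappa\e .
\]
Then, for small $\e$, the solution through $(q_0,p_0,0)$ performs $k$ turns, each of duration $\CO(|\ln\e|)$. In the coordinates $(q,h)$, the endpoint of the last one tends to $\big(Q_-(\T,\hat h),\hat h\big)$.
\end{lemma}

\begin{proof}
Let $\CN$ be a compact interval around $c_-(\hat h)$ on which $V'<0$. Denote by $q^i$, $j^i$, and $P^i$ the values of $q$, $j$, and $P$ after $i$ turns, and put $\Lambda_i=1+|\ln P^i|$. Fix a small $\beta>0$. We first follow the solution up to the first index $l$ with $P^l\ge\beta$. The constants below do not depend on $\beta$.

Assume for the moment that $q\in\CN$ and $j\le j_1$, with $j_1$ as in Lemma \ref{turn}. By \eqref{jP}, $P$ is increasing. Since $V\ge0$ on $\CN$, we have $j\ge P^i$ from the $i$-th return onwards. Lemma \ref{turn} then shows that, during the next turn or any initial part of it, $q$ increases by at most $C\e\Lambda_i^{3/2}$ and $P$ by at most $C\e\Lambda_i$.

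On the other hand, each turn starts with a descent from $Z=0$ to $Z=-1$, on which $p<1$. This descent lasts at least one unit of time, and $H$ is bounded on it. By \eqref{jP}, each turn increases $P$ by at least a fixed multiple of $\e$. Together with $p_0\ge\kappa\e$, this gives $\kappa_2>0$ such that
\[
P^i\ge\kappa_2\,\e\,(i+1).
\]
Consequently $l\e\le\beta/\kappa_2$ and $\Lambda_i=\CO(|\ln\e|)$. Furthermore, up to the $l$-th return,
\[
P\le\beta+o(1),\qquad 0\le q-q_0\le C\e\sum_{i<l}\Lambda_i^{3/2}\le C\int_0^\beta(1+|\ln s|)^{3/2}ds .
\]
If $\beta$ and then $\e$ are small, these bounds keep $q$ in the interior of $\CN$ and $j$ below $j_1$. So the provisional assumption is never violated, and $l<k$.

Pass to a subsequence along which $(q^l,j^l,l\e)$ converges to $(q_\beta,j_\beta,\T_\beta)$. Then $j_\beta=\beta e^{V(q_\beta)}>0$. Let $h_\beta$ be the value of $h$ at $(q_\beta,j_\beta)$. By the bounds above and Lemma \ref{action},
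\[
q_\beta\to c_-(\hat h),\qquad h_\beta\to\hat h,\qquad\T_\beta\to0\qquad\text{as }\beta\to0,
\]
whatever the subsequence. The solution of \eqref{aver} through $(q_\beta,j_\beta)$ remains in $0<j<j_*$ for the time $\int_{q_\beta}^{c_+(h_\beta)}g(h_\beta-V)\,dq$. This time tends to $N(\hat h)>\T$ as $\beta\to0$. Hence, for small $\beta$, formula \eqref{euler} and the convergence of Euler's method apply to the remaining $k-l$ turns. They have bounded duration, and their endpoint tends to $(q,h_\beta)$, where
\[
\int_{q_\beta}^{q}g\big(h_\beta-V(s)\big)\,ds=\T-\T_\beta .
\]
Letting $\beta\to0$, we conclude that $\big(Q_-(\T,\hat h),\hat h\big)$ is the only limit point of the sequence of endpoints.
\end{proof}

\subsection{Proof of Theorem \ref{ta}}
We construct a displacement function for \eqref{sys} and check the hypotheses of Theorem \ref{tb} on its limit.

Put $h_*=E(\si_*)\in(0,\overline h)$ and $\T_*=N(h_*)/2$. Consider the set
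\[
K=\{(x,\si):\ |\si-\si_*|\le\eta,\ |x-x(\si)|\le\eta\},
\]
which is a rectangle in the analytic coordinates $\si$ and $u=x-x(\si)$. By $(h_2)$ and Lemma \ref{N}, we can take $\eta>0$ so small that $K\subset\CD$ and the following statements hold on $K$:
\begin{itemize}
\item $\si^2/2>\gamma$, $h_\pm<\overline h$, and $N(h_\pm)>3\T_*/2$;
\item $N(h_\pm)=2\T_*$ only where $h_\pm=h_*$;
\item $E(\si)<h_*$ for $\si\ne\si_*$.
\end{itemize}
Then $(x(\si_*),\si_*)$ is the only point of $K$ at which $N(h_+)=N(h_-)=2\T_*$. Moreover, the values $E(\si)$ with $0<|\si-\si_*|\le\eta$ fill an interval on which $N\ne2\T_*$. So $N(E(\si))-2\T_*$ has a constant sign $s\in\{-1,1\}$ for these $\si$.

By compactness, there is $\rho\in(0,\T_*/2)$ such that, with $\Theta=[\T_*-\rho,\T_*+\rho]$,
\begin{equation}\label{iso}
\text{no $X\in\partial K$ and $\T\in\Theta$ satisfy }\ N(h_+(X))=N(h_-(X))=2\T .
\end{equation}
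Decreasing $\rho$, we may also assume that
\begin{equation}\label{rho}
2\rho<\big|N(E(\si_*\pm\eta))-2\T_*\big|,\qquad\frac{\T_*+\rho}{\T_*-\rho}<\lambda .
\end{equation}

For a large integer $k$, let $\CJ_k=\{k/\T:\T\in\Theta\}$. Thus $a\in\CJ_k$ means that $\T=k\e\in\Theta$. For $X\in K$, let $L_a^+(X)\in\Sigma_0$ be the point reached from $X$ after the long excursion and $k$ turns. Let $L_a^-(X)\in\Sigma_0$ be the point reached in the same way in backward time. We write both in the coordinates $(q,h)$. Lemmas \ref{flight} and \ref{many} apply to the forward solution and, by $(R)$, to the backward one. They show that these maps are well defined for large $k$, and that
\begin{equation}\label{limit}
\begin{aligned}
L_a^+(X)&\to\big(Q_-(\T,h_-(X)),\,h_-(X)\big),\\
L_a^-(X)&\to\big(Q_+(\T,h_+(X)),\,h_+(X)\big),
\end{aligned}
\end{equation}
as $k\to\infty$ with $a=k/\T$. The convergence is uniform on $\Theta\times K$, because it holds along every convergent sequence of points of this compact set.

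Each of the maps $L_a^\pm$ is a composition of $2k+1$ transitions between crossings. Hence it is an embedding, it is analytic in $(a,X)$, and it preserves $\omega$. So $T_a$ preserves $\omega$ too. Notice that $T_a(X)$ is a later crossing of the solution through $X$. We claim that the remaining hypotheses of Theorem \ref{tb} hold on $\CJ_k$ for every large $k$.

To check {\bf(a)}, suppose that for infinitely many $k$ some cycle has a point $X\in\partial K$. Let $X'$ be its successor and $X''$ its predecessor, and pass to a subsequence along which these three points and $\T$ converge. By \eqref{limit} and \eqref{signQ}, the equation $L_a^+(X)=L_a^-(X')$ gives, in the limit, $h_-(X)=h_+(X')$ and $N(h_-(X))=2\T$. In the same way, $L_a^+(X'')=L_a^-(X)$ gives $N(h_+(X))=2\T$. This contradicts \eqref{iso}.

To check {\bf(b)} and {\bf(c)}, observe that $\Delta_a$ converges uniformly to
\[
\Delta^0_\T=\big(Q_-(\T,h_-)-Q_+(\T,h_+),\ h_--h_+\big).
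\]
The second component has the sign of $-u$. On $u=0$, the first component has the sign of $2\T-N(E(\si))$. Therefore all the maps in the linear homotopy between $\Delta^0_\T$ and
\[
(\si,u)\longmapsto\big(2\T-N(E(\si)),\,-u\big)
\]
have the same zeros. For $\T=\T_*-s\rho$ there are none, and {\bf(b)} follows. Now let $\T=\T_*+s\rho'$, with $\rho/2\le\rho'\le\rho$. By \eqref{rho}, the function $2\T-N(E(\si))$ has sign $s$ at $\si_*$ and sign $-s$ at $\si_*\pm\eta$. So the degrees of $\Delta_\T^0$ on $K\cap\{\si\le\si_*\}$ and on $K\cap\{\si\ge\si_*\}$ are $1$ and $-1$, in some order. Uniform convergence gives {\bf(c)}, and the claim is proved.

Theorem \ref{tb} now provides an open subinterval of $\CJ_k$ on which $T_a$ has a nonempty open invariant set $U\subset K$. The union $\CU_a$ of the arcs of solution from $X$ to $T_a(X)$, for $X\in U$, is an island. At $X$, the kinetic energy is $\si^2a^2/2>\gamma a^2$. Each of these arcs has duration $\CO(a^2)$, and $\int_K|\omega|=\CO\big(a^3e^{-(\si_*-\eta)^2a^2/2}\big)$. The product of these two quantities bounds $\mu(\CU_a)$, so $\mu(\CU_a)\le e^{-\gamma a^2}$ for large $k$.

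Finally, given a large $\alpha$, let $k$ be the least integer greater than $\alpha(\T_*+\rho)$. Then $\CJ_k\subset(\alpha,\lambda\alpha)$ by \eqref{rho}, and Theorem \ref{ta} is proved. \qed

\subsection{Proof of Theorem \ref{tb}}
We rely on two classical results.

\smallskip
\noindent{\bf Moser's small twist theorem} (see \cite[\S32]{SM}). {\it Consider real analytic maps
\[
(\vartheta,I)\longmapsto\big(\vartheta+\delta\,\Omega(I)+\delta F_1(\vartheta,I,\delta),\ I+\delta F_2(\vartheta,I,\delta)\big)
\]
on a compact annulus, where $\Omega'\neq0$ and $F_1,F_2\to0$ as $\delta\to0^+$, uniformly on a complex neighborhood of the annulus. Suppose that every simple closed curve going around the annulus meets its image. Then, for all small $\delta>0$, there is an invariant simple closed curve going around the annulus.}

\smallskip
\noindent{\bf Sim\'o's theorem} (see \cite{Simo}). {\it Let an analytic area-preserving map $(x,y)\mapsto(\tilde x,\tilde y)$ fix the origin with both eigenvalues equal to $1$, and let $x\tilde y+G(x,\tilde y)$ be its generating function, in coordinates where the linear part is triangular. If $G$ has a strict local extremum at the origin, then the origin is Lyapunov stable.}

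\smallskip
By the trace of a fixed point we mean the trace of $DT_a$ there. The proof has three steps.

\smallskip
\noindent{\it Step 1. No iterate $T_a^n$, $n\ge1$, is the identity on a nonempty open set.}
Otherwise, the interior $W$ of the set of fixed points of $T_a^n$ is nonempty and bounded, so it has a boundary point $X$. By compactness, $X$ belongs to a cycle of length $n$, and this cycle lies in $\inte K$ by {\bf(a)}. Thus $T_a^n$ is defined and analytic on a disc around $X$. This disc meets $W$, so $T_a^n$ is the identity on it. Hence $X\in W$, a contradiction.

\smallskip
\noindent{\it Step 2. The conclusion holds if, for some $a\in\CJ$, there is a fixed point with trace less than $2$.}
Such a fixed point can be continued analytically in $a$, by the implicit function theorem. Continue it towards the parameter given by {\bf(b)}, for as long as its trace is less than $2$. The branch must end at some parameter $a^*$. As $a\to a^*$, each accumulation point of the branch is a zero of $\Delta_{a^*}$, and lies in $\inte K$ by {\bf(a)}. Its trace equals $2$, since otherwise the branch could be extended. So the trace tends to $2$ from below. It follows that, on some interval, the branch has eigenvalues $e^{\pm i\nu(a)}\ne\pm1$, with $\nu$ real, analytic, and non-constant.

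Choose $a_0$ in this interval and $n\ge1$ such that $n\nu(a_0)\in2\pi\mathbb{Z}$ and $\nu'(a_0)\neq0$. We use $\delta=n(\nu(a)-\nu(a_0))$ as the parameter. In a complex coordinate $\zeta$ centered at the fixed point, obtained by an affine change that is analytic in $\delta$,
\[
T_a^n(\zeta)=e^{i\delta}\zeta+\sum_{l\ge2}Y_l(\zeta;\delta),
\]
where $Y_l$ is a homogeneous polynomial of degree $l$ in $(\zeta,\bar\zeta)$. By Step 1, there is a least $m\ge2$ such that $Y=Y_m(\cdot\,;0)$ is not zero. For $2\le l<m$ the coefficients of $Y_l$ are $\CO(\delta)$. Hence, for $\delta>0$, the scaling $\zeta=\delta^{1/(m-1)}\xi$ transforms $T_a^n$ into
\begin{equation}\label{scaled}
\xi\longmapsto\xi+\delta\big(i\xi+Y(\xi)\big)+o(\delta).
\end{equation}
The remainder is uniform for $(\operatorname{Re}\xi,\operatorname{Im}\xi)$ in any bounded subset of $\mathbb{C}^2$.

The map $T_{a_0}^n$ preserves an analytic area form. The terms of degree $m-1$ in this identity give $\operatorname{div}Y=0$. Thus the vector field $i\xi+Y(\xi)$ is Hamiltonian. Writing $\xi=\sqrt{2R}\,e^{i\phi}$, its Hamiltonian is
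\[
I=R+R^d\chi(\phi),\qquad d=\frac{m+1}{2}>1,\qquad\chi\not\equiv0 .
\]
Such a center is never isochronous (cf.\ \cite{CD}). Indeed, for small $I>0$, the area enclosed by a level curve is
\[
\int_0^{2\pi}R\,d\phi=2\pi I-I^d\int_0^{2\pi}\chi\,d\phi+d\,I^{2d-1}\int_0^{2\pi}\chi^2\,d\phi+o(I^{2d-1}).
\]
This is not a linear function of $I$, so its derivative, which is the period, is not constant.

Choose a compact annulus of closed level curves on which the frequency $\Omega(I)$ has nonzero derivative, and let $\vartheta$ be the angle variable. There, \eqref{scaled} has the form required by the small twist theorem. The intersection property holds because the map is close to the identity and preserves area on the whole disc bounded by the outer curve of the annulus. So, for every small $\delta>0$, the map $T_a^n$ has an invariant closed curve around the fixed point. The open disc $D$ bounded by this curve satisfies $T_a^n(D)=D$, and we take $U=D\cup T_a(D)\cup\dots\cup T_a^{n-1}(D)$.

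\smallskip
\noindent{\it Step 3. The conclusion holds if all fixed points have trace at least $2$, for all $a\in\CJ$.}
We show that $U$ exists for every $a$ in the interval given by {\bf(c)}. The zero set of $\Delta_a$ is a compact analytic subset of $\inte K$. By Step 1, it has dimension at most one.

Suppose first that this set is infinite. Then it is a finite graph with at least one edge, and an even number of half-branches issues from each vertex \cite{Sullivan}. So it contains a simple closed curve, which bounds an open disc $U\subset K$. The embeddings $L_a^+$ and $L_a^-$ agree on $\partial U$, and each of them maps $U$ onto the bounded region enclosed by $L_a^+(\partial U)$. Therefore $T_a(U)=U$.

Suppose now that the zero set is finite. Near a zero $X_0$,
\[
\Delta_a(X)=L_a^-(T_aX)-L_a^-(X)=\big(DL_a^-(X_0)+o(1)\big)(T_aX-X).
\]
So the local degree of $\Delta_a$ at $X_0$ is the fixed point index of $T_a$ times the sign of $\det DL_a^-$, and this sign is constant on $K$. By {\bf(c)}, some fixed point has positive index. Its trace equals $2$, because a fixed point with trace greater than $2$ has index $-1$.

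Take analytic Darboux coordinates at this point in which the linear part is triangular. The map is then given by $\tilde x=x+\partial_{\tilde y}G$ and $y=\tilde y+\partial_xG$, with $G(x,\tilde y)$ analytic. The origin is an isolated critical point of $G$, and the index of $\nabla G$ there equals the fixed point index. It also equals $1-\ell$, where $2\ell$ is the number of half-branches of the level set of $G$ through the origin (see \cite{Arnold}). Hence $\ell=0$, which means that $G$ has a strict local extremum. By Sim\'o's theorem, the fixed point is stable.

Let $U$ be the interior of the closure of the union of the forward images of a small disc around this point. Then $T_a(U)\subset U$. The sets $T_a(U)$ and $U$ have the same area, and each is the interior of its closure, so they coincide. This completes the proof of Theorem \ref{tb}. \qed

\section{Conclusions and further directions}\label{conc}

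We have shown that strong coupling does not guarantee the ergodicity of a saturating thermostat. For the signum and logistic thermostats, applied to the standard test potentials, islands return on intervals of couplings that go to infinity. They are caused by the competition between two effects of a large momentum: it carries the particle farther up the well, but it also leaves the particle more time to creep back. The resulting fold is described by $E(\si)$, which does not depend on $\vf$. It therefore cannot be removed by changing the shape of the friction within the class $(h_1)$.

The size of the set of non-ergodic couplings remains open. In view of Duarte's results for the standard map \cite{Duarte}, one may ask whether this set is dense in a half-line, and also whether its complement has positive measure. It is not known to us whether \eqref{sprott} is ergodic for even one value of $a$.

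Theorem \ref{tb} makes no use of the form of \eqref{main}. It may be applied to other analytic or piecewise analytic volume-preserving flows in dimension three for which a displacement function has a computable singular limit. Thermostats that control several moments of the momentum through one variable are natural candidates.

\end{document}
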